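\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ver}{vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal F}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Universality for spaces of cellular resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial ideal with linear quotients has a minimal resolution built from iterated mapping cones, and different gluings can realize it on different regular CW-complexes. Dochtermann and Mohammadi asked whether these choices form a geometric object, as regular triangulations form a secondary polytope. We show that the set of choices can be completely arbitrary. For every set $S$ of vertices of a cube we construct a squarefree ideal with linear quotients whose minimal resolutions on regular CW-complexes are in bijection with $S$, each coordinate recording the endpoint of one edge. Hence every finite simplicial complex is homeomorphic to a space of resolutions. In projective dimension at most two this space is always a product of simplices. In projective dimension three every finite homotopy type occurs, and it is NP-complete to decide whether the space is nonempty.
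\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring over a field $k$ and let $I\subset R$ be a monomial ideal with linear quotients. Herzog and Takayama \cite{HT} assemble a minimal free resolution of $I$ one generator at a time, each step being the mapping cone of a comparison map from a Koszul complex. The free modules are determined by $I$, but the comparison maps are not. In the language of cellular resolutions \cite{BS}, each step glues the cone over a simplex to the complex built so far, and there may be many ways to do this.

\medskip

Most work on these resolutions looks for one good gluing. Batzies and Welker \cite{BW} support a minimal resolution of $I$ on a CW-complex that need not be regular. Mermin \cite{Mermin} found a regular CW-complex for the Eliahou--Kervaire resolution. Dochtermann and Mohammadi \cite{DM}, and independently Goodarzi \cite{Goodarzi}, extended this to all ideals with a regular decomposition function. Recently Moradi \cite{Moradi} constructed regular complexes for complementary edge ideals. For general monomial ideals there are obstructions, both to coefficients $0,\pm1$ \cite{RW} and to the existence of any CW-structure \cite{Vel}.

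\medskip

Dochtermann and Mohammadi also showed that another gluing produces the homomorphism complexes that resolve cointerval ideals. This led them to the problem with which \cite{DM} ends. Once the order of the generators is fixed, which gluings are possible, how many are there, and do they form a geometric \emph{space of resolutions}? Their model is \cite{DJS}, where a secondary polytope organizes a family of minimal resolutions of a power of the maximal ideal.

\medskip

In this paper we solve that problem for the class of ideals with linear quotients, by showing that every conceivable pattern of choices occurs. Call a regular CW-complex that supports a minimal free resolution of $I$ a \emph{regular resolution} of $I$. The main result of Section \ref{sec:formula} lists all regular resolutions of certain ideals, so it does not depend on how a space of resolutions is defined.

\begin{Theorem}[Theorem \ref{thm:main}]\label{thm:A}
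Let $S$ be any subset of $\{0,1\}^N$. There is a squarefree monomial ideal $I$ with linear quotients, with generators $p_0,p_1,q_1,\dots,q_N$ among others, for which the following hold over every field.
\begin{enumerate}
\item In each regular resolution $X$ of $I$, the vertex $q_v$ is adjacent to exactly one of $p_0$ and $p_1$, say to $p_{\eps(v)}$. The remaining edges do not depend on $X$.
\item The map $X\mapsto\eps$ is a bijection from the set of all regular resolutions of $I$ onto $S$.
\item All these resolutions are iterated mapping cones for one order of the generators.
\end{enumerate}
\end{Theorem}

In Section \ref{sec:spaces} we draw the geometric consequences. The possible ways to attach the edges in a mapping cone are the vertices of a product of simplices $\Pi(I)$. Those that extend to regular resolutions span a subcomplex $\Res(I)$, which we take as the space of resolutions. Its behavior changes abruptly at projective dimension three.

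\begin{Theorem}[Theorems \ref{thm:homeo}, \ref{thm:two} and \ref{thm:three}]\label{thm:B}
For ideals $I$ with linear quotients the following hold.
\begin{enumerate}
\item Every finite simplicial complex is homeomorphic to some $\Res(I)$.
\item If $\pd I\le2$, then $\Res(I)$ is the whole polytope $\Pi(I)$.
\item Every finite simplicial complex is homotopy equivalent to some $\Res(I)$ with $\pd I\le3$. For such ideals it is NP-complete to decide whether a regular resolution exists, and \#P-hard to count the regular resolutions.
\end{enumerate}
\end{Theorem}

In particular, unless $\mathrm P=\mathrm{NP}$, no condition that can be tested in polynomial time turns the sufficient condition of \cite{DM,Goodarzi} into a characterization.

\medskip

The proof starts from a tree in which each leaf $q_v$ may be attached to $p_0$ or to $p_1$. To forbid a pattern of attachments we add the mapping cylinder of a map from a polytope to this tree. The vertices of the polytope lie in clusters, one for each leaf involved. The cylinder is a ball when a hyperplane separates the clusters sent to $p_0$ from those sent to $p_1$. By Radon's theorem we can arrange that only the forbidden pattern fails this test, and in that case an Euler relation is violated. The multidegrees are chosen so that no other cells can be substituted.

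\medskip

The form of our results follows the universality theorems of Mn\"ev \cite{Mnev} for realization spaces and of Dochtermann \cite{Doch} for graph homomorphism complexes. The ideal that we attach to a simple polytope is a standard one; compare \cite{NPS}. Cubical complexes of solutions of Boolean formulas are studied in \cite{SW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping cones and linear quotients}

Let $G(I)$ be the set of minimal monomial generators of $I$. An order $m_1,\dots,m_r$ of $G(I)$ gives \emph{linear quotients} if each ideal $(m_1,\dots,m_{j-1}):m_j$ is generated by a set of variables, denoted $\set(m_j)$. We always assume that the degrees of the $m_j$ weakly increase, which can be arranged by \cite{JZ}. We write $I_j=(m_1,\dots,m_j)$, and $x_\alpha$ for the product of a set $\alpha$ of variables.

\begin{Lemma}[{\cite[Lemma 1.5]{HT}}]\label{lem:HT}
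The $i$th module in a minimal free resolution of $I$ has a basis indexed by the pairs $(m;\alpha)$ with $m\in G(I)$, $\alpha\subseteq\set(m)$ and $|\alpha|=i$. The element $(m;\alpha)$ has multidegree $mx_\alpha$.
\end{Lemma}

We call the monomials $mx_\alpha$ the \emph{Betti degrees} of $I$. Note that $\pd I=\max|\set(m)|$.

\begin{Definition}
For $x\in\set(m)$ let $D(m,x)$ be the set of generators that precede $m$ and divide $xm$. A \emph{decomposition function} $c$ chooses an element $c(m,x)\in D(m,x)$ for each such pair. The decomposition functions are the vertices of the polytope
\[
\Pi(I)=\prod_{(m,x)}\Delta_{D(m,x)},
\]
where $\Delta_D$ is the simplex with vertex set $D$.
\end{Definition}

The function used in \cite{HT} always chooses the first element of $D(m,x)$. The idea of varying this choice comes from \cite{DM}.

\subsection{Cellular resolutions}

Let $X$ be a finite CW-complex with vertex set $G(I)$. Label each cell by the least common multiple of the vertices in the smallest subcomplex containing it. Homogenizing the cellular chain complex gives a complex $\FF(X)$ of free $R$-modules. For a monomial $b$, let $X_{\le b}$ be the subcomplex of cells whose labels divide $b$. Then $\FF(X)$ resolves $I$ if and only if every nonempty $X_{\le b}$ is acyclic over $k$ \cite{BS,BW}. If the resolution is minimal, the labels of the $i$-cells are the Betti degrees in homological degree $i$.

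A CW-complex is \emph{regular} if its attaching maps are embeddings. Such a complex is determined by its face poset \cite{Bj}. We identify two regular resolutions if an isomorphism of their face posets fixes every vertex. We will use two standard properties of regular CW-complexes; see \cite{Bj} and \cite[Section 3.8]{EC}.
\begin{itemize}
\item[(R1)] A face of codimension two of a cell lies in exactly two facets of that cell.
\item[(R2)] If $\rho$ is a proper face of $\sigma$, then $\sum_{\rho\le\tau\le\sigma}(-1)^{\dim\tau}=0$.
\end{itemize}

Let $X^{(j)}$ be the largest subcomplex of $X$ with vertices $m_1,\dots,m_j$. We say that $X$ is an \emph{iterated mapping cone} if $X^{(j)}$ supports a minimal resolution of $I_j$ for all $j$. In that case $\FF(X^{(j)})/\FF(X^{(j-1)})$ is a minimal resolution of $I_j/I_{j-1}$. It is therefore a Koszul complex on $\set(m_j)$, and $\FF(X^{(j)})$ is the cone of a comparison map as in \cite{HT}. In particular, for each $x\in\set(m)$ exactly one edge with label $xm$ joins $m$ to an earlier generator $c_X(m,x)$. This defines a decomposition function $c_X$.

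\begin{Definition}
A decomposition function is \emph{realizable} if it equals $c_X$ for some regular resolution $X$ that is an iterated mapping cone. The \emph{space of resolutions} $\Res(I)$ is the union of the faces of $\Pi(I)$ all of whose vertices are realizable.
\end{Definition}

Thus an edge of $\Res(I)$ moves the endpoint of one first syzygy, and a higher face records moves that can be made independently. We will recognize iterated mapping cones as follows.

\begin{Lemma}\label{lem:criterion}
Let $X$ be a regular CW-complex with vertex set $G(I)$. Suppose that for each $m$ the cells with last vertex $m$ can be indexed as $\sigma(m;\alpha)$, $\alpha\subseteq\set(m)$, so that $\sigma(m;\alpha)$ has dimension $|\alpha|$, has label $mx_\alpha$, and contains $\sigma(m;\beta)$ for all $\beta\subseteq\alpha$. Then $X$ is a regular resolution of $I$ and an iterated mapping cone.
\end{Lemma}

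\begin{proof}
We show by induction on $j$ that $X^{(j)}_{\le b}$ is empty or acyclic. We may assume that $m=m_j$ divides $b$. Let $\gamma=\{x\in\set(m): xm\mid b\}$. If $\gamma=\emptyset$, then no earlier generator divides $b$, and $X^{(j)}_{\le b}$ is a point. Otherwise $X^{(j-1)}_{\le b}$ is nonempty, and $X^{(j)}_{\le b}$ arises from it by adding the cells $\sigma(m;\alpha)$ with $\alpha\subseteq\gamma$. Fix $x\in\gamma$. Removing the pairs $\sigma(m;\alpha)$, $\sigma(m;\alpha\cup x)$ for $\alpha\subseteq\gamma\setminus x$, in order of decreasing $|\alpha|$, collapses $X^{(j)}_{\le b}$ onto $X^{(j-1)}_{\le b}$.

The label of a facet of $\sigma(m;\alpha)$ has degree at most $\deg m+|\alpha|-1$, so the resolutions are minimal.
\end{proof}

\subsection{Simple polytopes}\label{sub:simple}

Faces of polytopes will always be nonempty, and a polytope counts as a face of itself. Let $P$ be a simple polytope, with its vertices ordered by a generic linear functional. For each facet $f$ through a vertex $u$, exactly one edge at $u$ is not contained in $f$. Let $E(u)$ be the set of those $f$ for which this edge leads to an earlier vertex. Only the first vertex has $E(u)=\emptyset$.

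The faces with last vertex $u$ correspond to the subsets $\alpha\subseteq E(u)$. Here $\alpha$ gives the face $F_\alpha$ of dimension $|\alpha|$ spanned by the corresponding edges. The facets containing $F_\alpha$ are the facets through $u$ that are not in $\alpha$.

\section{Resolutions indexed by the solutions of a formula}\label{sec:formula}

A \emph{clause} is a pair $C=(A^\circ,B^\circ)$ of disjoint subsets of $[N]=\{1,\dots,N\}$. A vector $\eps\in\{0,1\}^N$ \emph{violates} $C$ if it equals $0$ on $A^\circ$ and $1$ on $B^\circ$. A \emph{formula} $\Phi$ is a finite set of clauses, and $S(\Phi)$ is the set of vectors that violate none of them. Every subset of $\{0,1\}^N$ has this form, with one clause for each excluded vector. We call $C$ \emph{short} if $|A^\circ|\le2$, $|B^\circ|\le2$ and $|A^\circ|+|B^\circ|\le3$.

Fix $\Phi$. For a clause $C$ let $\ell$ be the least integer with
\[
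\ell\ge\max(2,|A^\circ|,|B^\circ|)\quad\text{and}\quad 2\ell>|A^\circ|+|B^\circ|.
\]
Thus $\ell=2$ for short clauses. Enlarge $A^\circ$ and $B^\circ$ to sets $A$ and $B$ of size $\ell$ by adding new elements, called \emph{constants}. Those added to $A$ have value $0$ and those added to $B$ have value $1$. The set $V_C=A\cup B$ contains at least one constant. Let $V$ consist of $[N]$ and the constants of all clauses. We extend each $\eps\in\{0,1\}^N$ to $V$ by giving the constants their values.

\subsection{The polytope of a clause}

Call $U\subset V_C$ \emph{separable} if it is different from $\emptyset$, $A$, $B$ and $V_C$.

\begin{Lemma}\label{lem:polytope}
There are a simple polytope $P=P_C$ of dimension $2\ell-2$ and a map $\lambda\colon\ver P\to V_C$ with the following properties. Here $\lambda(F)$ denotes the image of the vertex set of a face $F$.
\begin{enumerate}
\item[(a)] For each $v\in V_C$, the set $\lambda^{-1}(v)$ is the vertex set of a facet $P_v$.
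\item[(b)] If $F\ne P$ is a face, then $\lambda(F)$ contains neither $A$ nor $B$.
\item[(c)] For each $v$ a hyperplane $H_v$ strictly separates $\lambda^{-1}(v)$ from the other vertices. The closed caps that these hyperplanes cut from $P$ around the facets $P_v$ are pairwise disjoint.
\item[(d)] For each separable $U$ a hyperplane $L_U$ strictly separates $\lambda^{-1}(U)$ from the other vertices and misses all the caps.
\end{enumerate}
If $\ell=2$, then $P$ is an octagon.
\end{Lemma}

\begin{proof}
Place $A$ and $B$ in complementary subspaces of $\mathbb R^{2\ell-2}$, as the vertex sets of two $(\ell-1)$-simplices with barycenter $0$. Let $Q$ be their convex hull, which has $0$ in its interior. Up to scaling, the only affine dependence among these $2\ell$ points is $\sum_{v\in A}v-\sum_{v\in B}v=0$. So if $U$ is separable, the convex hulls of $U$ and $V_C\setminus U$ are disjoint, and some hyperplane $L_U$ separates them strictly. In particular $\ver Q=V_C$. No proper face of $Q$ contains $A$ or $B$, since it would contain $0$.

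For each $v$ choose an affine function $h_v$ that vanishes at $v$ and is positive on the rest of $Q$. Take $\delta>0$ so small that the sets $Q\cap\{h_v\le2\delta\}$ are pairwise disjoint and miss every $L_U$. Cut off the vertices of $Q$ along the hyperplanes $h_v=\delta$. Then cut off what remains of the edges of $Q$, then of its $2$-faces, and so on, using sufficiently shallow cuts. This process is polar to the sequence of stellar subdivisions that yields a barycentric subdivision \cite{ES}. The result is a simple polytope $P\subset Q$ with one facet $P_G$ for each proper face $G$ of $Q$, and one vertex for each complete flag of faces of $Q$. A vertex lies on $P_G$ exactly when its flag contains $G$.

Let $\lambda$ send a flag to its member of dimension $0$. Then (a) holds, and (b) follows from $\lambda(P_G)\subseteq G$. The vertices in $\lambda^{-1}(v)$ satisfy $h_v=\delta$, so (c) and (d) hold with $H_v=\{h_v=2\delta\}$. If $\ell=2$, then $Q$ is a quadrilateral and $P$ is an octagon.
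\end{proof}

\subsection{The ideal}

The ring $R$ has variables $w_0,w_1$, variables $s_v,t_v$ for $v\in V$, and variables $y_C,z_C$ for $C\in\Phi$. It also has a variable $x_f$ for each facet $f$ of each $P_C$ other than the facets $P_v$. For $f=P_v$ we set $x_f=t_v$. Put $\mathbf t=\prod_{v\in V}t_v$ and $\mathbf y=\prod_{C\in\Phi}y_C$. The \emph{base generators} are
\[
p_0=\mathbf y\,\mathbf t\,w_0,\qquad p_1=\mathbf y\,\mathbf t\,w_1,\qquad
q_v=\mathbf y\,\frac{\mathbf t}{t_v}\,s_v\cdot
\begin{cases}w_0w_1&\text{if }v\in[N],\\ w_i&\text{if $v$ is a constant of value $i$.}\end{cases}
\]
For a face $F$ of $P_C$ define
\[
g_F=\frac{\mathbf y}{y_C}\,z_C\,w_0w_1\prod_{v\in V_C}s_v\prod_{v\notin V_C}t_v\prod_{f\not\supseteq F}x_f ,
\]
where $f$ runs over the facets of $P_C$. Then $g_F$ is the least common multiple of the $g_u$ with $u\in\ver F$.

\begin{Definition}
The squarefree ideal $I_\Phi$ is generated by the base generators and the monomials $g_u$, for all $C\in\Phi$ and $u\in\ver P_C$. We list $p_0$ and $p_1$ first, then the $q_v$ by increasing degree, then the $g_u$ one clause at a time by increasing degree. Within a clause the $g_u$ have equal degree, and we order them by a generic linear functional on $P_C$.
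\end{Definition}

No generator in this list divides another. The degrees weakly increase, because $y_Cg_u$ is a multiple of $z_Cq_{\lambda(u)}$.

\begin{Lemma}\label{lem:ideal}
This order gives linear quotients, and the following hold.
\begin{enumerate}
\item[(a)] Each Betti degree occurs once. The Betti degrees are the base generators in homological degree $0$; the monomials $w_0p_1$ and $t_vq_v$ in degree $1$; and, for each face $F$ of each $P_C$, the monomial $g_F$ in degree $\dim F$ and the monomial $y_Cg_F$ in degree $\dim F+1$.
\item[(b)] The Betti degrees dividing $g_F$ are the $g_G$ with $G\subseteq F$.
\item[(c)] The Betti degrees dividing $y_Cg_F$ are the $g_G$ and $y_Cg_G$ with $G\subseteq F$, together with the following. If $F\subseteq P_v$ for some $v$, there is only $q_v$. Otherwise there are $p_0$, $p_1$, $w_0p_1$, and all $q_v$ and $t_vq_v$ with $v\in V_C$.
\item[(d)] We have $D(q_v,t_v)=\{p_0,p_1\}$ for $v\in[N]$, and every other set $D(m,x)$ has one element. Hence $\Pi(I_\Phi)=[0,1]^N$.
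\end{enumerate}
\end{Lemma}

\begin{proof}
Clearly $\set(p_1)=\{w_0\}$. Every generator before $q_v$ is divisible by $t_v$, while $q_v$ is not, and $p_0$ or $p_1$ divides $t_vq_v$. So $\set(q_v)=\{t_v\}$.

Now let $u\in\ver P_C$. Every generator outside the clause $C$ is divisible by $y_C$, while $g_u$ is not, and $q_{\lambda(u)}$ divides $y_Cg_u$. If $f\in E(u)$ and the corresponding edge ends at $u'$, then $g_{u'}$ divides $x_fg_u$. Conversely, let $u''$ be any vertex before $u$. The face of $P_C$ cut out by the facets in $E(u)$ is spanned by the edges from $u$ to later vertices, so $u$ is its first vertex. Hence some $f\in E(u)$ misses $u''$, and then $x_f$ divides $g_{u''}$ but not $g_u$. This proves that the colon ideal is generated by
\[
\set(g_u)=\{y_C\}\cup\{x_f: f\in E(u)\}.
\]
For $\alpha\subseteq E(u)$ we have $g_u\prod_{f\in\alpha}x_f=g_{F_\alpha}$. So (a) follows from Lemma \ref{lem:HT} and Section \ref{sub:simple}.

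For faces $F,G$ of $P_C$, the monomial $g_G$ divides $g_F$ exactly when every facet containing $F$ contains $G$, that is, when $G\subseteq F$. The Betti degrees of another clause $C'$ are multiples of $z_{C'}$, and those of the base are multiples of $y_C$. This gives (b). If $F\subseteq P_v$, then $t_v$ does not divide $g_F$, and $q_v$ is the only Betti degree of the base that avoids $t_v$. Otherwise $\mathbf t$ divides $g_F$, and the variables $s_v$ decide which Betti degrees of the base divide $y_Cg_F$. This gives (c).

Finally, the generators dividing $t_vq_v$ are $q_v,p_0,p_1$ if $v\in[N]$, and $q_v,p_i$ if $v$ is a constant of value $i$. Only $p_0$ and $p_1$ divide $w_0p_1$. Together with (b) and (c) this gives (d).
\end{proof}

\subsection{Cellular construction}

The next lemma gives a polyhedral model for the mapping cylinder of a map from a polytope to a tree. Suppose that finitely many hyperplanes meet a polytope $P$, that none contains a vertex of $P$, and that no two meet inside $P$. They cut $P$ into convex chambers. Let $T$ be the dual tree, with a vertex for each chamber and an edge for each hyperplane. Let $\kappa(u)$ be the chamber that contains the vertex $u$ of $P$.

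\begin{Lemma}\label{lem:cylinder}
There is a regular CW-complex whose cells are those of $T$, the faces $F$ of $P$, and one cell $F^+$ of dimension $\dim F+1$ for each face $F$. The facets of $F^+$ are:
\begin{enumerate}
\item[(i)] $u$ and $\kappa(u)$, if $F$ is a vertex $u$;
\item[(ii)] $F$, $u_1^+$, $u_2^+$ and the edges of the path in $T$ from $\kappa(u_1)$ to $\kappa(u_2)$, if $F=[u_1,u_2]$;
\item[(iii)] $F$ and the cells $G^+$ for all facets $G$ of $F$, if $\dim F\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a cell $\tau$ of $T$, let $K_\tau\subseteq P$ be the corresponding closed chamber or hyperplane section. Realize $T$ as a subcomplex of a simplex whose affine span is skew to that of $P$. For a face $F$, the cells $\tau$ with $F\cap K_\tau\ne\emptyset$ form a subtree $T_F$. Define
\[
F^+=\bigcup_{\tau\in T_F}(F\cap K_\tau)*\tau ,
\]
where $*$ denotes the join. A hyperplane that meets $F$ has vertices of $F$ on both sides. Hence $\dim(F\cap K_\tau)=\dim F-\dim\tau$, and every piece of the union is a convex polytope of dimension $\dim F+1$.

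If $\kappa$ is an endpoint of an edge $e$ of $T_F$, the pieces for $\kappa$ and $e$ share the facet $(F\cap K_e)*\kappa$. List the cells of $T_F$, starting from a vertex, so that each later cell is incident to exactly one earlier cell. Distinct sections are disjoint, a section meets only its two chambers, and two chambers meet only along a section. So each piece meets the union of the earlier pieces in exactly one shared facet, which lies in the boundary of that union. Two PL balls glued along a ball of codimension one in their boundaries form a PL ball \cite[Corollary 3.16]{RS}. Thus $F^+$ is a ball.

Its boundary is the union of the facets of the pieces that were not used for gluing. These include the sets $F\cap K_\kappa$, whose union is $F$, and the joins $(G\cap K_\tau)*\tau$ for facets $G$ of $F$, whose union is $\bigcup G^+$. The only others are the vertex $\kappa(u)$ when $F=u$, and the edges of $T_F$ when $\dim F=1$. This is the boundary described in (i)--(iii).

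The boundary contains $T_F$ in all cases, since for $\dim F\ge2$ every $K_\tau$ that meets $F$ also meets a facet of $F$. So the interior of $F^+$ consists of its points on open segments from the relative interior of $F$ to $T$. These interiors are disjoint from each other and from $P\cup T$. The cells therefore form a regular CW-complex.
\end{proof}

For $\eps\in\{0,1\}^N$, let $T_\eps$ be the tree on the base generators with edges $p_0p_1$ and $q_vp_{\eps(v)}$ for $v\in V$.

\begin{Lemma}\label{lem:exist}
If $\eps\in S(\Phi)$, then $I_\Phi$ has a regular resolution $X_\eps$ that contains $T_\eps$ and is an iterated mapping cone.
\end{Lemma}

\begin{proof}
Fix a clause $C$ and let $U=\{v\in V_C:\eps(v)=0\}$. We have $U\ne A$ because $\eps$ does not violate $C$, and $U\ne B$ because $V_C$ contains a constant. Cut $P_C$ by the hyperplanes $H_v$, and also by $L_U$ unless $U$ is empty or all of $V_C$. Lemma \ref{lem:polytope} shows that Lemma \ref{lem:cylinder} applies.

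The dual tree is the smallest subtree of $T_\eps$ containing all $q_v$ with $v\in V_C$. Indeed, the cap around $P_v$ corresponds to $q_v$, and the chamber next to this cap corresponds to $p_{\eps(v)}$. Under this identification $\kappa(u)=q_{\lambda(u)}$. Glue the complexes of Lemma \ref{lem:cylinder} for all clauses to $T_\eps$ along these subtrees, and name each vertex $u$ of $P_C$ by $g_u$. The result is a regular CW-complex $X_\eps$ with vertex set $G(I_\Phi)$.

The cell $F$ has label $g_F$. The vertices of $F^+$ are those of $F$, together with the base generators on the paths that connect the $q_v$ with $v\in\lambda(F)$. These base generators are multiples of $y_C$, and they divide $y_Cg_F$ by Lemma \ref{lem:ideal}(c). So $F^+$ has label $y_Cg_F$. The cells with last vertex $g_u$ are the $F_\alpha$ and $F_\alpha^+$ with $\alpha\subseteq E(u)$. They satisfy the hypothesis of Lemma \ref{lem:criterion}, and so do the cells of $T_\eps$.
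\end{proof}

\subsection{There are no other resolutions}

Now let $X$ be an arbitrary regular resolution of $I_\Phi$. We do not assume that it is a mapping cone. By Lemma \ref{lem:ideal}(a) it has one cell for each Betti degree. We write $[F]$ and $[F]^+$ for the cells with labels $g_F$ and $y_Cg_F$.

\begin{Lemma}\label{lem:rigid}
The edges of $X$ with labels $w_0p_1$ and $t_vq_v$ form the tree $T_\eps$ for some $\eps\in\{0,1\}^N$. The facets of $[F]$ are the cells $[G]$ with $G$ a facet of $F$. The facets of $[F]^+$ are given by rules (i)--(iii) of Lemma \ref{lem:cylinder}, with $T=T_\eps$ and $\kappa(u)=q_{\lambda(u)}$. In particular $\eps$ determines $X$.
\end{Lemma}

\begin{proof}
An edge has two distinct endpoints, and its label is their least common multiple. The edge with label $t_vq_v$ must contain $q_v$, since neither $p_0$ nor $p_1$ is divisible by $s_v$. Its other endpoint is $p_0$ or $p_1$, and it is the prescribed one if $v$ is a constant. This defines $\eps$. The label of any other edge is divisible by only two generators, so its endpoints are as claimed.

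Let $F=[u_1,u_2]$ be an edge of $P_C$. By Lemma \ref{lem:ideal}(c), the vertices and edges whose labels divide $y_Cg_F$ form a subtree of $T_\eps$ together with the walk $q_{\lambda(u_1)},g_{u_1},g_{u_2},q_{\lambda(u_2)}$. This graph has exactly one cycle, which must be the boundary of $[F]^+$.

Let $\dim F\ge2$ and use induction on $\dim F$. By Lemma \ref{lem:ideal}(b), the only candidates for facets of $[F]$ are the cells $[G]$ with $G$ a facet of $F$. Suppose that $[G]$ occurs and that $G'$ is an adjacent facet of $F$. Then $[G\cap G']$ is a facet of $[G]$, and $[G']$ is the only other candidate containing it. So $[G']$ occurs by (R1). The adjacency graph of the facets of $F$ is connected, so all candidates occur.

By Lemma \ref{lem:ideal}(c), the candidates for facets of $[F]^+$ are $[F]$ and the cells $[G]^+$ with $G$ a facet of $F$. The cell $[G]$ lies in exactly two candidates, namely $[F]$ and $[G]^+$. By (R1), one of these occurs if and only if the other does. Again all candidates occur.
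\end{proof}

\begin{Lemma}\label{lem:obstruct}
The vector $\eps$ of Lemma \ref{lem:rigid} belongs to $S(\Phi)$.
\end{Lemma}

\begin{proof}
Suppose that $\eps$ violates $C$, so that it is $0$ on $A$ and $1$ on $B$. Write $P=P_C$. Call a face $F$ of $P$ \emph{mixed} if $\lambda(F)$ meets both $A$ and $B$. Since the graph of $F$ is connected, $F$ is mixed exactly when it has a mixed edge. By Lemma \ref{lem:rigid}, the edge $e=p_0p_1$ is therefore a face of $[F]^+$ exactly when $F$ is mixed. It is a face of no cell $[F]$. Applying (R2) to $e$ and $[P]^+$ gives
\[
\sum_{F\text{ mixed}}(-1)^{\dim F}=-1.
\]
For $U\subseteq V_C$ put $\chi(U)=\sum_{\lambda(F)\subseteq U}(-1)^{\dim F}$. The sum of $(-1)^{\dim F}$ over all faces of $P$ is $1$, so
\begin{equation}\label{eq:two}
\chi(A)+\chi(B)=2.
\end{equation}

We now compute the left side directly. Let $U$ be a nonempty proper subset of $A$. It is separable, so some generic linear functional puts the vertices in $\lambda^{-1}(U)$ before all others. Then $\lambda(F)\subseteq U$ exactly when the last vertex of $F$ lies in $\lambda^{-1}(U)$. The faces with last vertex $u$ contribute $\sum_{\alpha\subseteq E(u)}(-1)^{|\alpha|}$, which vanishes unless $u$ is the first vertex. Hence $\chi(U)=1$.

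By Lemma \ref{lem:polytope}(b), no face has $\lambda(F)=A$. Inclusion--exclusion therefore gives
\[
0=\sum_{U\subseteq A}(-1)^{\ell-|U|}\chi(U)=\chi(A)-1-(-1)^\ell,
\]
where we used $\chi(\emptyset)=0$. The same argument applies to $B$. Thus $\chi(A)+\chi(B)=2+2(-1)^\ell$, which contradicts \eqref{eq:two}.
\end{proof}

We can now state the main result of this section. It contains Theorem \ref{thm:A}.

\begin{Theorem}\label{thm:main}
Over every field, the regular resolutions of $I_\Phi$ are exactly the complexes $X_\eps$ with $\eps\in S(\Phi)$. They are distinct, and each is an iterated mapping cone. Their graphs differ only in the edges $q_vp_{\eps(v)}$ with $v\in[N]$. If all clauses of $\Phi$ are short, then $\pd I_\Phi\le3$, and $I_\Phi$ can be computed from $\Phi$ in polynomial time.
\end{Theorem}

\begin{proof}
Lemma \ref{lem:exist} constructs the complexes $X_\eps$. By Lemmas \ref{lem:rigid} and \ref{lem:obstruct}, every regular resolution is one of them, and the edges are as stated. For a short clause $P_C$ is an octagon. It contributes eight generators, at most four constants, and Betti degrees in homological degrees at most $3$.
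\end{proof}

\begin{Example}
Let $N=2$, and let the only clause forbid $\eps=(0,0)$. Then $A=\{1,2\}$, and $B=\{3,4\}$ consists of two constants of value $1$. The variables on the sides of the octagon are, in cyclic order,
\[
t_1,\ x_1,\ t_3,\ x_2,\ t_2,\ x_3,\ t_4,\ x_4 .
\]
The ideal has Betti numbers $(14,21,9,1)$ and exactly three regular resolutions. For $\eps=(0,0)$, each of the four sides marked $x_i$ would give a $2$-cell containing $p_0p_1$. This edge would then lie in four facets of the $3$-cell.
\end{Example}

\section{Spaces of resolutions}\label{sec:spaces}

For $S\subseteq\{0,1\}^N$, let $[S]$ be the union of the faces of $[0,1]^N$ all of whose vertices lie in $S$. Lemma \ref{lem:ideal}(d) and Theorem \ref{thm:main} give
\begin{equation}\label{eq:res}
\Res(I_\Phi)=[S(\Phi)],
\end{equation}
and each vertex of this complex comes from exactly one regular resolution.

\subsection{Arbitrary polyhedra}

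\begin{Theorem}\label{thm:homeo}
Among squarefree ideals $I$ with linear quotients:
\begin{enumerate}
\item every finite simplicial complex is homeomorphic to some $\Res(I)$;
\item every $0/1$-polytope is the convex hull of some $\Res(I)$;
\item every nonnegative integer is the number of regular resolutions of some $I$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (2) and (3) follow from \eqref{eq:res} and Theorem \ref{thm:main}. For (1), let $K$ be a simplicial complex on $[N]$, and let $S$ consist of the indicator vectors of its nonempty faces. Then $[S]$ is the set of points of $[0,1]^N$ that have some coordinate equal to $1$ and whose support is a face of $K$. Dividing by the sum of the coordinates maps $[S]$ homeomorphically onto $K$.
\end{proof}

By part (2), passing to a convex hull, as one does for secondary polytopes, restores no structure.

\subsection{Projective dimensions two and three}

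The next result shows that the complexity comes from requiring cells of dimension at least three to be regular. Its first assertion refines the existence theorem of \cite{BW}.

\begin{Theorem}\label{thm:two}
Let $I$ have linear quotients. Every decomposition function $c$ equals $c_X$ for some CW-complex $X$ that is an iterated mapping cone. If $\pd I\le2$, then $X$ can be chosen regular, and so $\Res(I)=\Pi(I)$.
\end{Theorem}

\begin{proof}
We build $X^{(j)}$ so that all nonempty complexes $X^{(j)}_{\le b}$ are contractible. Let $Y=X^{(j-1)}$ and $m=m_j$, and let $\Delta$ be the simplex on $\set(m)$. Define $\varphi\colon\Delta\to Y$ on vertices by $\varphi(x)=c(m,x)$. Extend it face by face, mapping the face $\alpha$ into the $(|\alpha|-1)$-skeleton of $Y_{\le mx_\alpha}$. This is possible because $Y_{\le mx_\alpha}$ is contractible.

Attach the cone over $\Delta$ along $\varphi$, with apex $m$. The cone over $\alpha$ is a cell of dimension $|\alpha|$ with label $mx_\alpha$. Each $X^{(j)}_{\le b}$ is equal to $Y_{\le b}$, or is a point, or is the mapping cone of a map from a nonempty simplex to a contractible complex. This completes the induction. Minimality follows from the degree count in Lemma \ref{lem:criterion}.

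If $|\set(m)|\le1$, the new cells are regular. If $\set(m)=\{x,x'\}$, then $c(m,x)\ne c(m,x')$, since a common value would divide $m$. So we can take $\varphi$ to be a homeomorphism onto a simple edge path, and the new cells are again regular.
\end{proof}

\begin{Example}
Give $(x_1,x_2,x_3)^d$ the lexicographic order. The set $D(m,x)$ has two elements when $x=x_1$ and $x_2x_3$ divides $m$, and one element otherwise. So the space of resolutions is a cube of dimension $\binom d2$.
\end{Example}

To stay in projective dimension three we must shorten clauses without changing the homotopy type. A clause is satisfied when at least one of its \emph{literals} holds. These are the conditions $\eps(v)=1$ for $v\in A^\circ$ and $\eps(v)=0$ for $v\in B^\circ$. We refer to the prescribed value as the \emph{sign} of a literal.

\begin{Lemma}\label{lem:split}
From a formula $\Phi$ one can compute in polynomial time a formula $\Phi'$ with only short clauses such that $[S(\Phi')]$ is homotopy equivalent to $[S(\Phi)]$.
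\end{Lemma}

\begin{proof}
A clause that is not short has at least three literals. Write it as $C_1\vee C_2$, where $C_1$ consists of two of them. Take a literal $\eta$ in a new coordinate, with sign opposite to that of some literal of $C_1$. Replace the clause by $C_1\vee\eta$ and $C_2\vee\neg\eta$. The first is short, and the second has fewer literals than the original. So it suffices to treat one such step.

A face of the cube lies in $[S(\Phi)]$ exactly when each clause has a literal that holds on the whole face. Let $Z_i$ be the complex of the formula in which $C_1\vee C_2$ is replaced by $C_i$. Then $[S(\Phi)]=Z_1\cup Z_2$. The complex of the new formula is
\[
(Z_1\times\{\eta\text{ false}\})\ \cup\ ((Z_1\cap Z_2)\times[0,1])\ \cup\ (Z_2\times\{\eta\text{ true}\}).
\]
This is the double mapping cylinder of $Z_1\supseteq Z_1\cap Z_2\subseteq Z_2$, so it is homotopy equivalent to $Z_1\cup Z_2$.
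\end{proof}

\begin{Theorem}\label{thm:three}
Fix a field, and consider ideals $I$ with $\pd I\le3$, given by their generators in a linear quotient order.
\begin{enumerate}
\item Every finite simplicial complex is homotopy equivalent to some $\Res(I)$.
\item It is NP-complete to decide whether $I$ has a regular resolution.
\item It is \#P-hard to count the regular resolutions of $I$.
\end{enumerate}
These statements remain true for squarefree ideals.
\end{Theorem}

\begin{proof}
For (1), take a formula $\Phi$ from the proof of Theorem \ref{thm:homeo}(1), and apply Lemma \ref{lem:split} and \eqref{eq:res}. For any $\Phi$, the ideal $I_{\Phi'}$ has a regular resolution exactly when $S(\Phi)\ne\emptyset$. So the problem in (2) is NP-hard. Clauses with two literals are short, and counting the solutions of formulas made of such clauses is \#P-hard \cite{Val}. This gives (3).

It remains to see that the problem in (2) lies in NP. As a certificate we use the face poset of $X$, which has at most $8|G(I)|$ cells. Regularity can be checked in polynomial time, because we only have to recognize spheres of dimension at most two. We also check that the labels agree with Lemma \ref{lem:HT}, and that $X_{\le b}$ is acyclic for each Betti degree $b$.

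These checks suffice. Suppose that $\FF(X)$ agrees with a minimal resolution through homological degree $i$. The next syzygy module is generated in Betti degrees, where $\FF(X)$ is exact. Hence the boundaries of the $(i+1)$-cells generate it, and they do so minimally because their number is right. By induction $\FF(X)$ is a minimal resolution.
\end{proof}

\subsection{Further questions}

Our results concern the whole class of ideals with linear quotients, and they leave room for structure in smaller classes. When $\Phi$ has at least one clause, $I_\Phi$ is not generated in a single degree. Does universality persist for ideals with a linear resolution, or for ideals with a regular decomposition function in the sense of \cite{HT}? We have also not determined $\Res(I)$ for powers of the maximal ideal in four or more variables, and we do not know whether it is connected there.

\medskip

In the complexes $X_\eps$ two cells can meet in a path of length two, so these complexes need not be polyhedral. It would be interesting to know whether Theorem \ref{thm:A} has an analogue in which all the resolutions are polyhedral complexes.

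\end{document}
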